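\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}
\newcommand{\jac}{{\mathbf J}}
\newcommand{\Diff}{\operatorname{Diff}^+(\C)}

\begin{document}

\title[Morrey's lemma without isothermal coordinates]{Morrey's $\varepsilon$--conformality lemma without isothermal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fitzi and Wenger showed that the Reshetnyak energy of a Sobolev map from a compact surface to a complete metric space can be brought arbitrarily close to its area by a choice of Riemannian metric on the surface. We give a half-page proof of this theorem which uses only dominated convergence and a partition of unity. We then deduce their version for the disc, and with it the classical lemma of Morrey, from standard facts about conformal maps of planar domains. Neither proof uses an existence theorem for the Beltrami equation.
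\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

The area of a parametrized surface never exceeds its energy. Morrey's lemma on $\varepsilon$--conformal mappings \cite{Mor48} says that, for a Sobolev map from the disc to a Riemannian manifold, a change of parameter makes the difference as small as one likes. Morrey found the new parameter by solving a Beltrami equation with measurable coefficient. The same tool is used for more general surfaces in \cite{SW01}.

Fitzi and Wenger \cite{FW20} extended the lemma to maps from compact surfaces to complete metric spaces, and theirs is the simplest earlier proof known to us. They regularize the metric derivative, bound the eccentricity of its John ellipses, mollify the associated Beltrami coefficient, and solve the resulting equation by the theorem of Korn and Lichtenstein. This settles the case of the disc. On a general surface they apply it in many disjoint charts, assemble a new conformal atlas, and uniformize.

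The purpose of this note is to show that these steps can be dispensed with. The area density is the pointwise infimum of the energy densities over all inner products. The theorem for surfaces therefore only asks us to interchange an infimum and an integral, and this is possible because Riemannian metrics can be glued by partitions of unity.

\subsection{Main results}

Let $X$ be a complete metric space and $M$ a smooth compact surface, with or without boundary. For $u\in W^{1,2}(M,X)$ we write $E_+^2(u,g)$ for the Reshetnyak energy with respect to a Riemannian metric $g$, and $\Area_{\mu^i}(u)$ for the inscribed Riemannian area, called the intrinsic Riemannian area in \cite{FW20}. The definitions are recalled in Section~\ref{sec:Sobolev}. The following is the main theorem of Fitzi and Wenger \cite[Theorem 1.2]{FW20}, except that $M$ need not be connected or orientable.

\begin{thm}\label{thm:main}
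Let $u\in W^{1,2}(M,X)$ and $\varepsilon>0$. Then $M$ carries a smooth Riemannian metric $g$ with
$$E_+^2(u,g)\leq \Area_{\mu^i}(u)+\varepsilon.$$
\end{thm}

The proof consists of Lemma~\ref{lem:pointwise} and Section~\ref{sec:surfaces}. It involves no complex analysis and no reduction to the disc. Since the energy depends only on the conformal class of $g$, one can afterwards normalize $g$ to have constant curvature and geodesic boundary, as in \cite{FW20}; see Remark~\ref{rem:curvature}. The uniformization theorem for surfaces is needed only for this normalization.

In \cite{FW20} the theorem above is derived from the following statement about the open unit disc $D$, which is \cite[Theorem 1.4]{FW20}. We argue in the opposite direction.

\begin{thm}\label{thm:disc}
Let $u\in W^{1,2}(D,X)$ and $\varepsilon>0$. Then there is a diffeomorphism $\varphi$ of $\overline{D}$, conformal near $\partial D$, such that the energy of $u\circ\varphi$ in the Euclidean metric satisfies
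$$E_+^2(u\circ\varphi)\leq \Area_{\mu^i}(u)+\varepsilon.$$
\end{thm}

If one grants the theorem of Korn and Lichtenstein then this is a quick consequence of Theorem~\ref{thm:main}; see Remark~\ref{rem:KL}. We show in Section~\ref{sec:disc} that their theorem can be avoided here as well. The inverse of our $\varphi$ is a composition of finitely many explicit maps and one Riemann map. Theorems~\ref{thm:main} and~\ref{thm:disc} are the statements from which the applications in \cite{FW20} to energy minimizers and to the Plateau--Douglas problem are derived.

Several ingredients of our proofs are known. The pointwise formula in Lemma~\ref{lem:pointwise} appears in an equivalent form in work of Lytchak and Wenger \cite[Section 3.2]{LW-energy}; we include its short proof. The area $\mu^i$ was studied by Ivanov \cite{Iva09}, who used it to compare Finsler and Riemannian fillings. Interchanging infimum and integral by means of partitions of unity is a standard device in the calculus of variations, see Bouchitt\'e--Valadier \cite{BV88} and Anza Hafsa--Mandallena \cite{AM03}. Discarding a set of small energy, and the final use of the Riemann mapping theorem for the disc, are as in \cite{FW20}. The model map in Section~\ref{sec:disc}, linear inside a circle and conformal outside, is classical and was used for local variations of the energy in \cite{LW-Plateau}, \cite{LW-energy}. The idea of building approximate solutions of the Beltrami equation by successive local corrections goes back to Lavrentieff \cite{Lav35}; see also \cite{CT}. What we contribute is the direct route to Theorem~\ref{thm:main} and the particular finite construction of Section~\ref{sec:disc}.

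\section{Preliminaries}

\subsection{Basic notation}

We identify $\R^2$ with $\C$. The open and closed discs with center $a$ and radius $R$ are $B(a,R)$ and $\overline{B}(a,R)$, so that $D=B(0,1)$. The Lebesgue measure of a set $A$ is $|A|$, and $\hm^2_g$ is the area measure of a Riemannian metric $g$. Inner products are regarded as positive definite quadratic forms. Riemannian metrics and diffeomorphisms are always smooth.

\subsection{Energy and area of semi-norms}

Let $s$ be a semi-norm on a Euclidean plane $V$. Its energy is $\mathbf{I}_+^2(s):=\max_{|v|=1}s(v)^2$. Its jacobian $\jac_{\mu^i}(s)$ is $0$ if $s$ is degenerate, and otherwise equals $\pi/|L|$, where $L$ is the ellipse of largest area in $\{s\leq 1\}$.

For an inner product $q$ on $V$ we put
$$e(s,q):=\sqrt{\det q}\cdot\max_{v\neq 0}\frac{s(v)^2}{q(v)},$$
the determinant being taken in an orthonormal basis of $V$. We have $e(s,\lambda q)=e(s,q)$ for $\lambda>0$, and
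\begin{equation}\label{eq:comparison}
e(s,q)\leq C^2\, e(s,p)\qquad\text{whenever}\qquad C^{-1}p\leq q\leq Cp,
\end{equation}
because each of the two factors in $e$ grows at most by the factor $C$. In particular, $e(s,q)$ is continuous in $q$.

\begin{lem}\label{lem:pointwise}
Every semi-norm $s$ on $V$ satisfies $\jac_{\mu^i}(s)=\inf_q e(s,q)$.
\end{lem}

\begin{proof}
By definition, $e(s,q)$ is the infimum of $\sqrt{\det(\lambda q)}$ over all $\lambda>0$ with $\lambda q\geq s^2$. The ellipse $\{q\leq 1\}$ has area $\pi/\sqrt{\det q}$, so
$$\inf_q e(s,q)=\inf_{q\geq s^2}\sqrt{\det q}=\inf_L\frac{\pi}{|L|},$$
where $L$ runs over the ellipses in $\{s\leq 1\}$ centered at $0$. The condition on the center can be dropped: if the symmetric convex set $\{s\leq 1\}$ contains $a+L$, then it contains $-a+L$ and hence $L$. This proves the lemma for norms. If $s$ is degenerate then $\{s\leq 1\}$ contains a strip and the infimum is $0$.
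\end{proof}

\subsection{Beltrami coefficients and conformal maps}\label{sec:conformal}

This subsection is needed only for Theorem~\ref{thm:disc}. Let $\Diff$ be the group of orientation preserving diffeomorphisms of $\C$. The Beltrami coefficient of $f\in\Diff$ is $\mu_f:=f_{\bar z}/f_z$. It vanishes on an open set exactly when $f$ is holomorphic there. For $f,P\in\Diff$ the chain rule gives
\begin{equation}\label{eq:chain}
\mu_{P\circ f}(z)=
\begin{cases}
\mu_f(z) & \text{if $P$ is holomorphic near $f(z)$,}\\
\mu_P(f(z))\cdot\overline{f'(z)}/f'(z) & \text{if $f$ is holomorphic near $z$.}
\end{cases}
\end{equation}

We use two classical theorems, see \cite[Sections 1.3 and 3.1]{Pom92}. By Koebe's distortion theorem, an injective holomorphic function $h$ on $D$ with $h'(0)=1$ satisfies $|h'(z)|\leq (1+|z|)(1-|z|)^{-3}$. Thus $|h'-1|\leq 13$ on $\overline{B}(0,\frac12)$, and the Schwarz lemma yields
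\begin{equation}\label{eq:Koebe}
|h'(z)-1|\leq 26\,|z|\qquad\text{for }|z|\leq\tfrac12.
\end{equation}
By the Riemann mapping theorem and Schwarz reflection, the interior of an analytic Jordan curve is the image of $D$ under a map which is holomorphic and injective on a neighborhood of $\overline{D}$.

\section{Sobolev maps with values in a metric space}\label{sec:Sobolev}

Fix a Riemannian metric $g_0$ on $M$. It makes each tangent space a Euclidean plane, and integrals over subsets of $M$ are taken with respect to $\hm^2_{g_0}$. Following Reshetnyak \cite{Res97}, we let $W^{1,2}(M,X)$ consist of the measurable, essentially separably valued maps $u\colon M\to X$ for which the functions $f\circ u$, with $f\colon X\to\R$ any $1$--Lipschitz function, lie in $W^{1,2}(M\setminus\partial M)$ and have gradients dominated by a single function in $L^2(M)$. The boundary plays no role here, so $W^{1,2}(D,X)=W^{1,2}(\overline{D},X)$.

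At almost every point $z$ such a map has an approximate metric derivative $s_z:=\apmd u_z$. This is the semi-norm on $T_zM$ determined in a chart by
$$\operatorname{ap}\lim_{y\to z}\frac{d(u(y),u(z))-s_z(y-z)}{|y-z|}=0.$$
It depends measurably on $z$, and $\mathbf{I}_+^2(s_z)$ is integrable; see \cite[Section 4]{LW-Plateau}. These facts are needed already to define energy and area, and they are all that the proof of Theorem~\ref{thm:main} uses about $u$.

The area of $u$ is the integral of $\jac_{\mu^i}(s_z)$ and does not depend on $g_0$. The energy $E_+^2(u,g)$ is the integral of $\max\{s_z(v)^2: g(z)(v)=1\}$ with respect to $\hm^2_g$. Since $\hm^2_g$ has density $\sqrt{\det g}$ with respect to $\hm^2_{g_0}$, these definitions read
\begin{equation}\label{eq:definitions}
\Area_{\mu^i}(u)=\int_M\jac_{\mu^i}(s_z),\qquad E_+^2(u,g)=\int_M e(s_z,g(z)).
\end{equation}

For Theorem~\ref{thm:disc} we also record the effect of a change of parameter. Let $M=\overline{D}$ with the Euclidean metric $g_0$, and let $\psi$ be a diffeomorphism of $\overline{D}$. Then $u\circ\psi^{-1}$ is a Sobolev map with approximate metric derivative $s_z\circ D\psi(z)^{-1}$ at $\psi(z)$. Changing variables, we get
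\begin{equation}\label{eq:change}
E_+^2(u\circ\psi^{-1})=\int_D|\det D\psi(z)|\cdot\max_{v\neq0}\frac{s_z(v)^2}{|D\psi(z)v|^2}=E_+^2(u,\psi^*g_0).
\end{equation}

\section{Morrey's lemma on compact surfaces}\label{sec:surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose Riemannian metrics $g_1,g_2,\dots$ on $M$ whose values at each point $z$ are dense among the inner products on $T_zM$. Any dense sequence in the space of Riemannian metrics with the uniform topology will do; this space is separable because $M$ is compact. Put $e_j(z):=e(s_z,g_j(z))$ for $j\geq0$.

By Lemma~\ref{lem:pointwise} and the continuity of $e(s_z,\cdot)$, the functions $\min(e_0,\dots,e_n)$ decrease to $\jac_{\mu^i}(s_z)$ almost everywhere. They are dominated by the integrable function $e_0$, so for some $n$ we have
$$\int_M\min(e_0,\dots,e_n)\leq\Area_{\mu^i}(u)+\frac{\varepsilon}{2}.$$
Fix $C\geq 1$ such that $C^{-1}g_0\leq g_j\leq Cg_0$ for $j=0,\dots,n$. Partition $M$, up to a null set, into measurable sets $A_0,\dots,A_n$ such that the minimum equals $e_j$ on $A_j$. By inner regularity there are compact sets $K_j\subset A_j$ whose union $K$ satisfies
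$$\int_{M\setminus K}e_0\leq\frac{\varepsilon}{2C^2}.$$

The $K_j$ are disjoint, so the open sets $M\setminus\bigcup_{l\neq j}K_l$, $j=0,\dots,n$, cover $M$. Let $\chi_0,\dots,\chi_n$ be a smooth partition of unity subordinate to this cover, and define
$$g:=\chi_0\,g_0+\dots+\chi_n\,g_n.$$
This is a Riemannian metric with $g=g_j$ on $K_j$ and $C^{-1}g_0\leq g\leq Cg_0$ everywhere. Hence \eqref{eq:definitions} and \eqref{eq:comparison} give
\[
E_+^2(u,g)\leq\int_K\min(e_0,\dots,e_n)+C^2\int_{M\setminus K}e_0\leq\Area_{\mu^i}(u)+\varepsilon.\qedhere
\]
\end{proof}

\begin{rmrk}\label{rem:curvature}
Let $M$ be connected and orientable, as in \cite{FW20}. By the uniformization theorem, see for example \cite{OPS88}, there is a smooth function $\lambda>0$ on $M$ such that $\lambda g$ has constant curvature $-1$, $0$ or $1$ and makes $\partial M$ geodesic. Since $e(s,\lambda q)=e(s,q)$, Theorem~\ref{thm:main} also holds with $\lambda g$ in place of $g$.
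\end{rmrk}

\section{Morrey's lemma on the disc}\label{sec:disc}

In view of Theorem~\ref{thm:main} and \eqref{eq:change}, we have to approximate a given conformal class on $\overline{D}$ by pull-backs of the Euclidean one. Approximation in $L^1$ with bounded distortion is enough, and this can be achieved one small disc at a time.

\begin{lem}\label{lem:step}
For each $\eta\in(0,1)$ there is $\theta\in(0,1)$ with the following property. Suppose that $f\in\Diff$ is holomorphic on $B(a,R)$, let $c\in D$, and put $Q:=\overline{B}(a,\theta R)$. Then some $F\in\Diff$ satisfies
$$\mu_F=\mu_f\ \text{ on }\C\setminus Q,\qquad |\mu_F|\leq|c|\ \text{ on }Q,\qquad \int_Q|\mu_F-c|\leq\eta\,|Q|.$$
\end{lem}

\begin{proof}
Set $\delta:=\eta/20$ and $\theta:=\delta/26$. Precomposing $f$ with $z\mapsto a+\theta Rz$ and postcomposing with a complex affine map, we may assume that $Q=\overline{D}$, $f(0)=0$ and $f'(0)=1$. Applying \eqref{eq:Koebe} to $h(z)=\theta f(z/\theta)$ and integrating, we find
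\begin{equation}\label{eq:near-identity}
|f'(z)-1|\leq\delta\quad\text{and}\quad|f(z)-z|\leq\delta\qquad\text{for }z\in\overline{D}.
\end{equation}
In particular, $B(0,1-\delta)$ contains $f(0)$ and misses $f(\partial D)$, so it lies in $f(D)$. As $f$ is injective, it follows that $|f|>1-\delta$ outside $\overline{D}$.

Let $r:=1-2\delta$. The function equal to $\bar w$ for $|w|\leq r$ and to $r^2/w$ for $|w|\geq r$ is $1$--Lipschitz, and it is harmonic off the circle $|w|=r$. Let $\sigma$ be its convolution with a nonnegative radial mollifier supported in $B(0,\delta)$. Then $\sigma$ is smooth and $1$--Lipschitz, so $|\sigma_w|+|\sigma_{\bar w}|\leq1$. By the mean value property,
$$\sigma(w)=\bar w\ \text{ for }|w|<1-3\delta,\qquad\sigma(w)=r^2/w\ \text{ for }|w|>1-\delta.$$
The map $P(w):=w+c\,\sigma(w)$ differs from the identity by a smooth contraction and therefore belongs to $\Diff$. It satisfies $|\mu_P|\leq|c|$, because
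$$|P_{\bar w}|=|c|\,|\sigma_{\bar w}|\leq|c|\,(1-|\sigma_w|)\leq|c|\,|P_w|.$$

We take $F:=P\circ f$. Since $P$ is holomorphic for $|w|>1-\delta$, formula \eqref{eq:chain} shows that $\mu_F=\mu_f$ outside $\overline{D}$ and that $|\mu_F|\leq|c|$ on $\overline{D}$. If $|z|<1-4\delta$ then $|f(z)|<1-3\delta$ and so $\mu_P(f(z))=c$. For such $z$, \eqref{eq:chain} and \eqref{eq:near-identity} give
$$|\mu_F(z)-c|\leq\frac{|\overline{f'(z)}-f'(z)|}{|f'(z)|}\leq\frac{2\delta}{1-\delta}\leq4\delta.$$
The rest of $\overline{D}$ has area at most $8\pi\delta$, and $|\mu_F-c|\leq2$ there. Altogether $\int_D|\mu_F-c|\leq20\pi\delta=\eta\,|D|$.
\end{proof}

\begin{prop}\label{prop:density}
Let $\mu\colon\overline{D}\to\C$ be continuous with $|\mu|\leq k<1$. Then there are maps $f_n\in\Diff$, each holomorphic outside a compact subset of $D$, such that $|\mu_{f_n}|\leq k$ and $\mu_{f_n}\to\mu$ in $L^1(D)$.
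\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$ and let $\theta$ be as in Lemma~\ref{lem:step}. Call a pair $(f,Z)$, with $f\in\Diff$ and $Z\subset D$ compact, admissible if
$$\mu_f=0\ \text{ on }\C\setminus Z,\qquad|\mu_f|\leq k,\qquad\int_Z|\mu_f-\mu|\leq2\eta\,|Z|.$$
The pair $(\mathrm{id},\emptyset)$ is admissible.

Given an admissible pair $(f,Z)$, choose finitely many disjoint discs $B(a_j,R_j)$ in $D\setminus Z$ which cover at least half of its measure and on which $|\mu-\mu(a_j)|\leq\eta$. For instance, take the discs inscribed in those squares of a fine grid which lie in $D\setminus Z$. Apply Lemma~\ref{lem:step} in these discs one after another, with $c=\mu(a_j)$. This is possible because each application leaves the Beltrami coefficient unchanged outside its own disc, so the map stays holomorphic on the discs still to be treated. The resulting map forms an admissible pair with the disjoint union $Z':=Z\cup\bigcup_j\overline{B}(a_j,\theta R_j)$, and
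$$|D\setminus Z'|\leq(1-\theta^2/2)\cdot|D\setminus Z|.$$

After finitely many such rounds we reach an admissible pair $(f,Z)$ with $|D\setminus Z|\leq\eta$. It satisfies $\int_D|\mu_f-\mu|\leq(2\pi+1)\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $g_0$ be the Euclidean metric on $\overline{D}$. Theorem~\ref{thm:main} provides a Riemannian metric $g$ on $\overline{D}$ with $E_+^2(u,g)<\Area_{\mu^i}(u)+\varepsilon$. For $c\in D$ put $q_c(v):=|v+c\bar v|^2$. Then $g(z)$ is a positive multiple of $q_{\mu(z)}$, where
$$\mu:=\frac{g_{11}-g_{22}+2ig_{12}}{g_{11}+g_{22}+2\sqrt{\det g}}$$
is smooth on $\overline{D}$ and $k:=\max|\mu|<1$.

Let $(f_n)$ be given by Proposition~\ref{prop:density}, and pass to a subsequence along which $\mu_{f_n}\to\mu$ almost everywhere in $D$. By \eqref{eq:comparison} we have $e(s_z,q_c)\leq(1-k)^{-4}\,\mathbf{I}_+^2(s_z)$ whenever $|c|\leq k$. By dominated convergence, the integrals of $e(s_z,q_{\mu_{f_n}(z)})$ over $D$ tend to $E_+^2(u,g)$. So some $f=f_n$ satisfies
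$$\int_De(s_z,q_{\mu_f(z)})\leq\Area_{\mu^i}(u)+\varepsilon.$$

Since $f$ is holomorphic near $\partial D$, the Jordan curve $f(\partial D)$ is analytic. By Section~\ref{sec:conformal} there is a conformal map $\rho$ from $D$ onto $f(D)$ which extends conformally to a neighborhood of $\overline{D}$. Thus $\psi:=\rho^{-1}\circ f$ and $\varphi:=\psi^{-1}$ are diffeomorphisms of $\overline{D}$ which are conformal near $\partial D$. At each point $z$ the metric $\psi^*g_0$ is a positive multiple of $f^*g_0=|f_z|^2q_{\mu_f}$. We conclude from \eqref{eq:change} that
\[
E_+^2(u\circ\varphi)=\int_De(s_z,q_{\mu_f(z)})\leq\Area_{\mu^i}(u)+\varepsilon.\qedhere
\]
\end{proof}

\begin{rmrk}\label{rem:KL}
The theorem of Korn and Lichtenstein, in the global form quoted in \cite{FW20}, states that every smooth compactly supported function $\C\to D$ is the Beltrami coefficient of some $f\in\Diff$. A reader willing to use it can skip Lemma~\ref{lem:step} and Proposition~\ref{prop:density}. It then suffices to choose $f_n$ with $\mu_{f_n}=\chi_n\mu$ in the proof above, where $\chi_n\colon D\to[0,1]$ are smooth compactly supported functions tending to $1$ pointwise.
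\end{rmrk}

\end{document}
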